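# Fluctuation kinetics of fragmentation-annihilation processes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study clusters that diffuse on a $d$-dimensional lattice, break in two at rate $x^\lambda$, where $x$ is the mass, and annihilate in pairs at rate $J$. Filipe and Rodgers solved this model in the mean-field approximation, found a cluster-density decaying as $1/t$, and conjectured that the upper critical dimension is 2. We determine the decay exponent, without approximation, for all $d$, $\lambda$ and $J$. It equals $\max\{\min(1,d/2),(1-2\gamma)/\lambda\}$, where $\gamma$ is the probability that two walkers started together escape mutual annihilation. For strong annihilation and small $\lambda$ the mean-field exponent fails in every dimension, so the conjecture is false in general.

For $\lambda=1$ we also find the asymptotic mass distribution. The density then decays as $1/t$ in all dimensions. Its amplitude has the mean-field value $2/J$ for $d\ge2$, with no logarithmic correction, and is non-universal for $d=1$.

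## 1 Introduction

Pair annihilation of diffusing particles is the standard example of a reaction whose kinetics is changed by fluctuations. The density decays as $t^{-1/2}$ in one dimension, as $(\ln t)/t$ in two, and as $1/t$ in higher dimensions, where the rate equation has the correct exponent. These laws follow from the work of Bramson and Griffeath [1] and Arratia [2].

Fragmentation alone is a linear process and is also well understood. Filippov [3] established its scaling behaviour, and Ziff and McGrady [4] solved it for power-law rates. Bertoin and Gnedin [5] treated fragmentations in which mass is not conserved.

Filipe and Rodgers [6] combined the two processes. Their rate equation gives, for the cluster-density and the average cluster-mass,

$$A(t)\simeq\frac{1+\lambda}{\lambda Jt},\qquad L(t)\sim t^{-1/\lambda}. \tag{1}$$

They interpreted the late stage as pure annihilation of small clusters, and conjectured that the rate equation breaks down only below two dimensions. We know of no later analysis of the spatial model.

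The closest spatial results concern branching annihilating random walks, which have a constant branching rate and no masses. Cardy and Täuber [7] observed that branching followed by annihilation of the two products acts as spontaneous death. Canet, Chaté and Delamotte [8] found that this creates an absorbing phase for $d\ge3$ above a threshold annihilation rate. Benitez and Wschebor [9] computed that threshold, which in our notation is $\gamma=1/2$. We borrow this mechanism. Athreya and Swart [10] reduced such walks to monotone systems, but we use no reduction of that kind, since related fragments generally have correlated masses.

Our main result is

$$\limsup_{t\to\infty}\frac{\ln A(t)}{\ln t}=-\alpha,\qquad \alpha=\max\Big\{\alpha_0,\ \frac{1-2\gamma}{\lambda}\Big\},\qquad \alpha_0=\min\Big(1,\frac d2\Big), \tag{2}$$

where the escape probability $\gamma$ is given by (5) and vanishes for $d\le2$. The upper limit is a true limit whenever $\alpha>\alpha_0$. It is also a true limit for $d\ge2$ and $\lambda\ge1$, under a smoothness condition on the initial masses.

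In Sec. 2 we define the model and solve the case $\lambda=1$. In Sec. 3 we prove (2). Sec. 4 discusses the results and what remains open.

## 2 Annihilation-fragmentation on a lattice

### 2.1 the model

Clusters hop between neighbouring sites of $\mathbb Z^d$ at total rate $D>0$, whatever their mass. A cluster of mass $x$ splits at rate $x^\lambda$, with $\lambda>0$, into two *twins* of masses $Ux$ and $(1-U)x$. Here $U$ is uniform on $(0,1)$, and both twins start on the parent's site. Each pair of clusters sharing a site annihilates at rate $J>0$.

Let $n_t(r)$ be the number of clusters at site $r$, and $a(x,t)$ the mean mass distribution per site. Its moments are $A_q(t)$, and we write $A=A_0$ and $L=A_1/A$. Neglecting correlations gives model 1 of [6],

$$\dot a(x)=-x^\lambda a(x)+2\int_x^\infty dy\,y^{\lambda-1}a(y)-Ja(x)A. \tag{3}$$

The initial state is Poissonian, with intensity $a_0(x)dx$ at each site. We assume that $a_0$ is bounded, that its moments are finite, and that $\liminf_{x\to0}a_0(x)>0$. For $\lambda\ge1$ we call $a_0$ *regular* if

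$$|\ln a_0(x)-\ln a_0(y)|\le\kappa|x-y|(1+x+y)^{\lambda-1} \tag{4}$$

for some $\kappa$. The initial condition $a_0\propto e^{-b_0x^\lambda}$ of [6] meets these requirements.

Let $p_t(r)$ be the transition probability of one walk. Two walks started on the same site spend an exponentially distributed total time together, with mean $G$. They therefore escape annihilation with probability

$$\gamma=\frac1{1+JG},\qquad G=\int_0^\infty p_{2t}(0)\,dt. \tag{5}$$

We use standard random-walk estimates [11], notably $p_t(r)\le p_t(0)$, and $p_t(r)\le Ct^{-d/2}e^{-|r|/\sqrt t}$ for $t\ge1$. Positive constants $c,C$ may depend on any fixed parameter, and $\eta>0$ is a small fixed number. A quantity is *negligible*, written $\mathcal N$, if it is $O(t^{-k})$ for every $k$.

**The free system.** With annihilation switched off, the descendants of a cluster form its *free family*. For total mass $y$, the mean moments $M_q=E\sum x^q$ obey $\dot M_q=\frac{1-q}{1+q}M_{q+\lambda}$. For $q>1$, Hölder's inequality gives $M_{q+\lambda}\ge M_q(M_q/y)^{\lambda/(q-1)}$. Moreover, a family of $N$ clusters splits at total rate at most $y^\lambda N^{1-1/\nu}$, where $\nu=\max(1,1/\lambda)$. Hence

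$$M_q(t)\le C_q\,y\,t^{-(q-1)/\lambda}\quad(q>1),\qquad M_0(t)\le(1+y^\lambda t)^\nu, \tag{6}$$

and $EN^2$ is bounded by a polynomial in $y$ and $t$.

Call a cluster *heavy* at time $t$ if $x^\lambda>t^{\eta-1}$. By (6) with large $q$, heavy clusters have negligible density, even when weighted by a power of $x$. Paths are independent of masses, so clusters whose ancestral line has moved further than $t^{1/2+\eta}$ also have negligible density.

**Restoring annihilation.** Give each pair of free clusters a Poisson clock which *rings* at rate $J$ while they share a site. Initial clusters are *live*, and twins inherit their parent's status. When two live clusters ring, both die. The live clusters form our model.

This construction is well defined. An infinite backward chain of rings would contain time-ordered chains through $k$ distinct families for every $k$. By the bound on $EN^2$, the mean number of such chains ending in a given family is at most $C^{k+1}/k!$ on a bounded time interval, which tends to zero.

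Let $\hat A(t)$ be the density of live clusters weighted by $(1+x^\lambda t)^\nu$. Then

$$\hat A(t)\le Ct^{\nu\eta}A(t)+\mathcal N. \tag{7}$$

By (6), the clusters live at time $t$ have at most $C\hat A(t)$ free descendants per site up to any fixed multiple of $t$.

We shall often remove a cluster together with its descendants. The removed family, evolving with its own internal annihilations, is called *isolated*. The full system is the union of the isolated family and the reduced system until the first ring between a live member of each. If the removed cluster is an initial one, the reduced system has the law of the original system, by Mecke's formula for Poisson processes [12].

**A test walker.** Let $X$ be an independent walk from the origin, and put

$$H_t=\int_0^t n_s(X_s)\,ds,\qquad S(t)=E\,e^{-JH_t}. \tag{8}$$

Thus $S(t)$ is the probability that $X$ has not rung with a live cluster. We claim that $S(\infty)>0$ whenever

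$$A(t)=O(t^{-\alpha_0-\epsilon})\quad\text{for some }\epsilon>0. \tag{9}$$

For $d\ge2$ this follows from $EH_\infty=\int A\,dt<\infty$.

For $d=1$, consider the ancestral lines during $[t,2t]$ of the free descendants of clusters live at time $t$. Summed over its starting site, the probability that a line meets $X$ is the mean range of a walk, which is $O(\sqrt t)$. So $X$ meets a live cluster during $[t,2t]$ with probability at most $C\sqrt t\,\hat A(t)$. By (7) and (9) this is summable over dyadic $t$. Hence $H_\infty<\infty$ almost surely, which proves the claim.

### 2.2 inserting a fragment

Here $\lambda\ge1$ and $a_0$ is regular. We compute the intensity for adding one cluster to a given history, which is a form of the Papangelou intensity of point-process theory.

The free families up to time $t$ form a Poisson process. Order the two twins at each split, and use the splitting times and final masses as coordinates. This change of mass variables has unit Jacobian. Apart from the law of the paths, a family then has intensity

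$$a_0(\text{initial mass})\prod_{\text{splits}}y^{\lambda-1}\prod_{\text{clusters}}e^{-y^\lambda\times(\text{lifetime up to }t)},$$

where $y$ is the mass of the cluster concerned.

Take a cluster of mass $x$ that is live at the origin at time $t$, and erase it. If it was born at a time $s>0$, join its twin to its parent to make a single cluster $i$, and subtract $x$ from the mass of every ancestor. The erased cluster has annihilated nothing, so no other status changes.

Conversely, we may insert a fragment on any cluster $i$ that is live at time $s$. The fragment is live at time $t$ exactly when it has no ring with a live cluster of the unmodified system.

Let $Y$ be an independent walk run backwards from the origin at time $t$, and put $\Lambda(s)=\int_s^tn_u(Y_u)du$. Mecke's formula gives

$$a(x,t)=E\Big[a_0(x)e^{-x^\lambda t}e^{-J\Lambda(0)}+\int_0^tds\,e^{-J\Lambda(s)}\sum_{i\text{ live at }(Y_s,s)}w_i(x)\Big]. \tag{10}$$

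The first term counts clusters that have never split. The weight $w_i$ is the ratio of the family intensities after and before insertion:

$$w_i(x)=2(y_s+x)^{\lambda-1}\,\frac{a_0(y_0+x)}{a_0(y_0)}\prod_u\Big(1+\frac{x}{y_{u-}}\Big)^{\lambda-1}e^{-x^\lambda(t-s)-\int_0^s[(y_u+x)^\lambda-y_u^\lambda]du}. \tag{11}$$

Here $y_u$ is the mass of the ancestor of $i$ at time $u$, and the product runs over the splits on that line before $s$. The factor 2 counts the two orderings of the new twins. Formula (10) remains valid with any further non-negative weight, provided that this weight is evaluated after the insertion.

For every history and every path,

$$e^{-J\Lambda(0)}+\int_0^tJn_s(Y_s)\,e^{-J\Lambda(s)}ds=1. \tag{12}$$

So the bracket in (10) is a weighted average of $a_0(x)e^{-x^\lambda t}$ and the numbers $w_i(x)/J$. By translation invariance, the first weight has mean $S(t)$.

### 2.3 exact solution for $\lambda=1$

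For $\lambda=1$, Eq. (11) reduces to $w_i=2e^{-xt}a_0(y_0+x)/a_0(y_0)$. From (4), (10) and (12),

$$z(t)e^{-(t+\kappa)x}\le a(x,t)\le z(t)e^{-(t-\kappa)x},\qquad z(t)=\frac2J+\Big(a_0(0)-\frac2J\Big)S(t). \tag{13}$$

If $a_0(x)=a_0(0)e^{-\delta x}$, the ratio in $w_i$ is constant and we have the identity

$$a(x,t)=z(t)\,e^{-(\delta+t)x}. \tag{14}$$

In particular, when $a_0(0)=2/J$ the mean-field solution is exact at all times and in every dimension. In general $z(t)$ moves monotonically from $a_0(0)$ towards $2/J$, so $A(t)$ is of order $1/t$.

It remains to find $S(\infty)$. For $d=1$ condition (9) holds, and so $0<S(\infty)<1$.

For $d\ge2$ we show that $S(\infty)=0$. We have $-\dot S=JE[n_t(X_t)e^{-JH_t}]$. Apply (10) at the site $X_t$, with the extra weight $e^{-JH_t}$. The insertion increases $H_t$ by at most $\ell$, the total time that $X$ and $Y$ spend together during $[0,t]$. Put $g(t)=E[e^{-J\ell}\mid X]$ and $m=\min(a_0(0),2/J)$. Using (12) and integrating over $x$ gives

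$$-\dot S(t)\ge\frac{Jm}{t+\kappa}\,E\big[e^{-JH_\infty}g(t)\big]. \tag{15}$$

Expanding $e^{-J\ell}$ according to the first ring of $X$ and $Y$ yields

$$1=g(t)+J\int_0^tp_{t-u}(X_t-X_u)\,g(u)\,du.$$

Now use $p_u(r)\le p_u(0)$, as in proofs of the Pascal principle for moving traps [13], and integrate over $t\le T$. For every path $X$,

$$\int_0^Tg(t)\,dt\ge\frac{T}{1+J\int_0^Tp_u(0)du}\ge\frac{cT}{\ln T}\qquad(T\ge2).$$

Integration by parts shows that $\int_0^\infty g(t)\,dt/(t+\kappa)=\infty$. The left side of (15) has integral at most 1. Therefore $e^{-JH_\infty}=0$ almost surely.

For every regular initial distribution we have thus proved that

$$a(\zeta/t,t)\to z_\infty e^{-\zeta},\qquad A(t)\simeq\frac{z_\infty}{t},\qquad L(t)\simeq\frac1t, \tag{16}$$

with $z_\infty=2/J$ for $d\ge2$. For $d=1$, $z_\infty$ lies strictly between $a_0(0)$ and $2/J$ unless these coincide. Neither the $t^{-1/2}$ law nor the logarithm of pure annihilation survives.

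## 3 General fragmentation rates

### 3.1 upper bounds

**Annihilation of unrelated clusters.** We adapt the pairing argument of [1]. Put $d_*=\max(d,2)$ and $R=\lceil t^{(1-3\eta)/d_*}\rceil$. Two walks started in one cube of side $R$ ring within time $R^2$ with probability at least $P=cR^{2-d_*}/\ln R$. This follows from the first two moments of their time together.

At a time $s\in[t/2,t]$, partition the lattice into such cubes and pair off the live clusters in each. There are at least $(A(s)-R^{-d})/2$ pairs per site. Follow each paired cluster through its first twin at every split. If the two lines of a pair ring, at least one of them has been annihilated by then. The gain from splitting is bounded by (6). Thus

$$A(s+R^2)\le A(s)-\tfrac12P\,[A(s)-R^{-d}]+CR^2t^{\eta-1}A(s)+\mathcal N. \tag{17}$$

Since $R^2t^{\eta-1}=o(P)$, the right side is at most $(1-P/4)A(s)+PR^{-d}/2+\mathcal N$. We can iterate this about $t/2R^2$ times, and $Pt/R^2$ grows as a power of $t$. Hence $A(t)\le2R^{-d}+\mathcal N$. As $\eta$ is arbitrary,

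$$A(t)\le t^{-\alpha_0+o(1)}. \tag{18}$$

**Recombination of twins.** Suppose that $\gamma<1/2$, and fix $p\in(2\gamma-1,0)$. We show that $A_p$ is bounded. It is bounded on finite time intervals, because $p>-1$ and the free moments obey $\dot M_p\le C(M_p+M_{1+\lambda})$.

Let $\gamma_K$ be the probability that two walks from one site do not ring within time $K$. Choose $K$ so that $2\gamma_K<1+p$.

For a cluster $i$ live at time $s$, remove $i$ and start an independent walk from its site. Let $\theta_i(s)$ be the probability, given the state at $s$, that this walk rings with a live cluster within time $K$.

If $i$ has mass $x$ and splits at time $s$, its twins fail to annihilate each other within time $K$ with probability at most $\gamma_K+2Kx^\lambda+2\theta_i$. The three terms account for no mutual ring, a further split, and a ring with a third cluster. This bound does not depend on $U$.

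The twins have mean total weight $2x^p/(1+p)$, all of which is lost if they annihilate each other. Other annihilations only lower $A_p$. The mean net contribution of the split is therefore at most

$$x^p\Big[\frac{2\gamma_K}{1+p}-1+C(x^\lambda+\theta_i)\Big].$$

At late times this is at most $Cx^p\theta_i$, unless $i$ is heavy.

Write $A_p^*=\sup_{T\le s\le t}A_p(s)$, with $T$ large. Splits in the final interval of length $K$ contribute at most $CT^{\eta-1}A_p^*+C$, even without recombination. Hence

$$A_p(t)\le A_p(T)+C\int_T^tds\,E\sum_{i\text{ live at }0}x_i^{p+\lambda}\theta_i(s)+CT^{\eta-1}A_p^*+C. \tag{19}$$

Consider the part of the integral with $u\le s\le2u$. Heavy clusters contribute negligibly, and clusters with $x^\lambda\le u^{-1-\eta}$ contribute at most $u^{-\eta}A_p^*$. For the remaining clusters, $x^{p+\lambda}\le Cu^{\eta-1+(1+\eta)|p|/\lambda}$.

The path of $i$ itself can serve as the walk in the definition of $\theta_i$. So $\theta_i$ is at most the probability that $i$ splits or dies within time $K$. Each cluster ends only once, whence

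$$\int_u^{2u}ds\,E\sum_{i\text{ live at }0}\theta_i(s)\le CK\hat A(u).$$

Discarding heavy clusters also gives

$$A(u)\le u^{-(1-\eta)|p|/\lambda}A_p(u)+\mathcal N. \tag{20}$$

By (7) and (20), the remaining clusters contribute at most $Cu^{-1+4\nu\eta}A_p^*+\mathcal N$.

Summing over dyadic $u\ge T$, with $\eta$ small, we obtain $A_p^*\le A_p(T)+CT^{-\eta}A_p^*+C$. Thus $A_p$ is bounded. Letting $p\downarrow2\gamma-1$ and $\eta\downarrow0$ in (20),

$$A(t)\le t^{-(1-2\gamma)/\lambda+o(1)}\qquad(\gamma<1/2). \tag{21}$$

### 3.2 lower bounds in a dilute system

Throughout this subsection we assume (9). We show that it forces $\gamma\le1/2$ and

$$A(t)\ge t^{-(1-2\gamma)/\lambda-o(1)}. \tag{22}$$

**Case $d\le2$.** Counting only the clusters that have never split,

$$A(t)\ge S(t)\int_0^\infty a_0(x)e^{-x^\lambda t}dx\ge ct^{-1/\lambda},$$

because $S(\infty)>0$. Since $\gamma=0$, this is (22).

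**The ideal process for $d\ge3$.** In the *ideal process* a cluster reacts at rate $x^\lambda$. It vanishes with probability $1-\gamma$, and otherwise splits uniformly. There are no other reactions. This is a non-conservative fragmentation of the type considered in [3,5].

Start an isolated system from at most three clusters, at any sites, all with $x^\lambda\le1/v$. Follow it up to time $Kv$, with $K$ fixed. By (6), the mean number of free clusters is bounded. As $v\to\infty$, the following hold with probability $1-o(1)$, uniformly in the initial data.

1. No cluster splits within time $\sqrt v$ of its birth.
2. Every ring is between twins or between initial clusters, and occurs within time $\sqrt v$ of their birth.

The first statement holds because splitting rates are at most $1/v$. For the second, two free clusters have moved independently since their ancestral lines separated. Their mean number of rings at lags above $\sqrt v$ is at most $J\int_{\sqrt v}^\infty p_{2u}(0)du\to0$. At shorter lags, statement 1 leaves only twins or initial clusters.

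Different pairs of twins ring during their delay independently, with probability tending to $1-\gamma$. So, apart from these delays, the families of the initial clusters that survive the first $\sqrt v$ can be coupled with ideal processes, with error probability $o(1)$.

**Case $d\ge3$, $\gamma\le1/2$.** The ideal family of a unit mass dies out, since its mean offspring number is $2\gamma\le1$. Let $f(y)$ be the probability that it ever contains a mass at most $y$. Then $f(y)\to0$ as $y\to0$. For $y<1$,

$$f(y)=\gamma E[f_1+f_2-f_1f_2],\qquad f_1=f(y/U),\quad f_2=f\big(y/(1-U)\big).$$

One of $f_1,f_2$ is at most $f(2y)$, so $f_1f_2\le f(2y)(f_1+f_2)$.

Put $F(y)=\int_y^\infty f(u)u^{-2}du$, so that $Ef_1=Ef_2=yF(y)$. For any $\gamma'<\gamma$ and small $y$, we get $f\ge2\gamma'yF$, that is, $-F'\ge2\gamma'F/y$. Hence $F\ge cy^{-2\gamma'}$ and $f(y)\ge cy^{1-2\gamma'}$.

The ideal family is therefore alive at time $y^{-\lambda}$ with probability at least $f(y)/e$. By (6), all its masses are then at most $y^{1-\eta}$, except with a probability smaller than any power of $y$. Its clusters vanish one at a time, so it eventually consists of a single cluster.

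It follows that for any $b>1-2\gamma$ there is a $\rho<1$ for which, with probability greater than $\rho^b$, the ideal family at some time consists of one cluster of mass at most $\rho$. This remains true if we also impose sufficiently large bounds on the elapsed time and on the size of the free family.

By scaling and the coupling, there are then $x_0$ and $N_0$ with the following property. With probability at least $\rho^b$, a true isolated family of mass $x\le x_0$ reaches a single cluster of mass at most $\rho x$, without exceeding $N_0$ live members.

Iterate until the mass is below $t^{-1/\lambda}$. The last cluster then lasts a further time $t$ with probability at least $1/e$. So with probability at least $ct^{-b/\lambda}$, the isolated family is alive at time $t$ and has never had more than $N_0$ live members.

The reduced system is independent of this family and has density $A(s)$. Jensen's inequality bounds the probability of no ring between them, and gives

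$$A(t)\ge c\,t^{-b/\lambda}\exp\Big[-JN_0\int_0^\infty A(s)\,ds\Big]. \tag{23}$$

The integral is finite by (9), which proves (22).

**Case $d\ge3$, $\gamma>1/2$.** We derive a contradiction from (9). The difficulty is that a small mean density might be carried by rare, dense groups of related clusters. Take $\eta$ small in terms of $\epsilon$, $d$ and $\lambda$.

The ideal process now survives with probability $(2\gamma-1)/\gamma$. Three walks avoid all mutual rings with probability at least $e^{-3JG}$, by Jensen's inequality. Put $c_1=e^{-3JG}(2\gamma-1)/2\gamma$. The coupling gives the following statement for every large $M$ and all $v\ge v_0(M)\ge1$.

> **(S)** Start an isolated system from one, two or three clusters with $x^\lambda\le1/v$. With probability at least $c_1$, at time $M^2v$ it contains a live cluster, and all its free clusters have $x^\lambda\le1/(Mv)$ and lie within $M^2\sqrt v$ of their initial ancestors.

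Indeed, the mass condition fails with probability $O(M^{-1/\lambda})$, by (6) with $q=3$. The distance condition fails with probability $O(M^{2\nu}e^{-cM})$. Fix $M$ so large that also $c_1/2\ge M^{-\eta}$.

*Step 1: isolated families.* Apply (S), wait until at most three clusters are live, apply (S) with $v$ replaced by $Mv$, and so on. Clusters die two at a time, so the family cannot die out during a wait. After $k$ successes, a time of at least $M^k$ has passed. Hence an isolated family with $x^\lambda\le1/v_0$ is alive at time $t\ge1$ with probability at least $c_1t^{-\eta}$.

*Step 2: occupied cubes.* Let $Q(t)$ be the probability that the cube $B_t=[-t^{1/2+\eta},t^{1/2+\eta}]^d$ contains a live cluster at time $t$. We claim that $Q(T)\ge T^{-\eta}$ for arbitrarily large $T$.

Suppose not. A live cluster visits $B_{2u}$ during $[u,2u]$ with probability at most $CQ(u)+\mathcal N$, which is summable over dyadic $u$. So, with probability tending to 1 as $s\to\infty$, the cube $B_u$ is empty at every time $u\ge s$.

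Take $s=t^{\lambda\eta}$, and add an initial cluster at the origin with $x^\lambda\le1/s$. Such clusters have intensity at least $ct^{-\eta}$. With probability at least $[S(\infty)-o(1)]/e$, it neither splits nor rings with a live cluster before time $s$, and the reduced system avoids $B_u$ at all times $u\ge s$.

Given this event, its isolated family survives to time $t$ with probability at least $c_1t^{-\eta}$, by Step 1. The probability that its free family leaves $B_u$ at some $u\in[s,t]$ is negligible. Therefore $A(t)\ge ct^{-2\eta}$, contrary to (9). This proves the claim.

*Step 3: a safe cluster.* Take such a large $T$, and put $v=T^{1-2\eta}$. Call a live cluster *safe* if it is not heavy and, given the present state, has probability at least $1/2$ of neither splitting nor dying during the next time $v$.

Consider the times $T-jv$ with $1\le j\le\lceil\ln^2T\rceil$. A cluster that is neither safe nor heavy leaves on average at most $1/2+O(T^{-\eta})\le2/3$ live descendants at the next of these times. So the clusters live at $T$ with no safe ancestor at these times have negligible density.

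Consequently, at one of these times, $s_0$, the cube $2B_T$ contains a safe cluster with probability at least $cT^{-\eta}/\ln^2T$. Cover it by $O(T^{2d\eta})$ cubes of side $\lceil\sqrt v\rceil$. By translation invariance, such a cube $B$ at the origin contains a safe cluster $i_0$ with probability at least $T^{-(2d+2)\eta}$.

*Step 4: a surviving line.* Put $s_1=s_0+v$, $v_k=M^{k-1}v$ and $s_{k+1}=s_k+M^2v_k$ for $k\ge1$. Set $i_1=i_0$ if this cluster is live and unsplit at $s_1$ and has moved at most $M^2\sqrt v$.

Given $i_k$, we define $i_{k+1}$ to be one of its live descendants at $s_{k+1}$, provided that two conditions hold:

- The event in (S), with $v=v_k$, occurs for the isolated family of $i_k$.
- During $[s_k,s_{k+1}]$, no free descendant of $i_k$ rings with a live cluster outside that family.

Each $i_k$ has $x^\lambda\le1/v_k$ and lies within $C\sqrt{v_k}$ of the origin. Let $q_k$ be the probability that $i_k$ is defined. Then $q_1\ge\frac14T^{-(2d+2)\eta}$. A forbidden ring is of one of two kinds.

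First, it may involve another descendant of $i_{k-1}$, which requires $k\ge2$. Apply statement 2 to the free family of $i_{k-1}$ up to time $s_{k+1}$. Outside an event of probability $o(1)$, such a ring requires a split within $\sqrt{v_{k-1}}$ before $s_k$, and this too has probability $o(1)$. The total cost is $o(1)\,q_{k-1}$, uniformly in $k$ as $T\to\infty$.

Second, it may involve a descendant of another cluster $j$ that is live at $s_{k-1}$. Given the state at that time, the two free families are independent. By (6), their mean number of rings during $[s_k,s_{k+1}]$ is at most

$$C(1+x_j^\lambda s_{k-1})^\nu\int du\;\max_{|r|\le C\sqrt{v_k}}p_{2u}(r_j-r).$$

Here $r_j$ is the site of $j$, and the integral is over lags $u$ between two constant multiples of $v_k$. The maximum has a bounded sum over $r_j$. Averaging over the state therefore gives at most $Cv_k\hat A(s_{k-1})$. Since $s_{k-1}\ge cv_k$, this is at most $Cv_k^{-\epsilon/2}$, by (7) and (9).

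Combining these estimates,

$$q_{k+1}\ge c_1q_k-o(1)\,q_{k-1}-Cv_k^{-\epsilon/2}, \tag{24}$$

where the middle term is absent for $k=1$. For small $\eta$ we have $v^{-\epsilon/2}=o(q_1)$ and $c_1/2\ge M^{-\epsilon/2}$. If $T$ is large, induction in (24) gives $q_{k+1}\ge(c_1/2)q_k$ for all $k$. Thus $q_k\ge q_1(v/v_k)^\eta$.

Disjoint translates of $B$ give distinct surviving lines. Hence $A(s_k)\ge q_k/|B|\ge c(T)s_k^{-\eta}$ for all $k$, which contradicts (9).

### 3.3 asymptotic results

Eqs. (18) and (21) show that the upper limit in (2) is at most $-\alpha$. If it were smaller, (9) would hold, and Sec. 3.2 would give a contradiction. This proves (2).

The two terms in $\alpha$ cross at $\lambda_c=(1-2\gamma)/\alpha_0$. Explicitly:

| dimension | $\lambda_c$ | $\alpha$ for $\lambda<\lambda_c$ | $\alpha$ for $\lambda\ge\lambda_c$ |
|---|---|---|---|
| $d=1$ | $2$ | $1/\lambda$ | $1/2$ |
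| $d=2$ | $1$ | $1/\lambda$ | $1$ |
| $d\ge3$ | $\dfrac{JG-1}{JG+1}$ | $\dfrac{JG-1}{\lambda(JG+1)}$ | $1$ |

**Case $\lambda<\lambda_c$.** Here (21) implies (9), so (22) holds and $A(t)=t^{-\alpha+o(1)}$.

We can also find the average mass. Heavy clusters are negligible. Clusters with $x\le t^{-1/\lambda-\eta}$ have density at most $Ct^{-|p|(1/\lambda+\eta)}$, because $A_p$ is bounded. This is $o(A)$ when $p$ is close to $2\gamma-1$. Hence $L(t)=t^{-1/\lambda+o(1)}$, as in (1), although the density decays faster than in pure annihilation.

**Case $\lambda\ge1$, with regular $a_0$.** Call a cluster at time $s\le t$ *good* if its ancestral masses obey $y_u\le t^\eta(1+u)^{-1/\lambda}$ for all $u\le s$. Masses decrease along a line. Applying (6) at dyadic times therefore shows that the other clusters have negligible density, uniformly in $s$.

Let $x\le t^{-1/\lambda-\lambda\eta}$. For a good cluster,

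$$\int_0^s[(y_u+x)^\lambda-y_u^\lambda]\,du\le Cx\,t^{(\lambda-1)\eta+1/\lambda}\le C.$$

By (4), the ratio of initial densities in (11) is bounded below, and the product in (11) is at least 1. So $w_i\ge cx^{\lambda-1}$. Eqs. (10) and (12) now give $a(x,t)\ge cx^{\lambda-1}$. Integrating over these masses,

$$A(t)\ge c\,t^{-1-\lambda^2\eta}. \tag{25}$$

Together with (18), this proves that $A(t)=t^{-1+o(1)}$ for $d\ge2$.

## 4 Conclusions

We have determined the decay exponent of the spatial fragmentation-annihilation process for all parameters. For $\lambda>\lambda_c$ it is the exponent of pure annihilation. For $\lambda<\lambda_c$, recombination of twins removes clusters faster than encounters between unrelated clusters, and a new phase appears.

For $d\le2$ this phase exists at every annihilation rate. For $d\ge3$ it exists when $JG>1$, and its exponent varies continuously with $J/D$. Since $G>1/(2D)$, the condition $J\ge2D$ suffices in every dimension. The model therefore has no upper critical dimension that is valid for all rates. In the reaction-limited regime considered in [6], with $d\ge3$ and $JG\le1$, the mean-field exponent is correct for every $\lambda$.

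The case $\lambda=1$ is special. A cluster creates small fragments at a rate independent of its own mass, and it destroys them at a rate that is also independent of its mass. The two effects balance in every configuration, as (10) and (12) show. Spatial fluctuations then affect only the memory of the initial state, which is lost for $d\ge2$ and partly retained for $d=1$.

Two questions remain open. For $d=1$ with $\lambda\ge2$, and for $d\ge3$ with $\lambda_c\le\lambda<1$, we have proved (2) as an upper limit, but have not excluded occasional dips of $A(t)$ below this power law. We have also obtained amplitudes only for $\lambda=1$. Multiplying the gain and annihilation terms of (3) by $\gamma$ suggests that $tA\to(\lambda+2\gamma-1)/(\lambda\gamma J)$ for $d\ge3$ and $\lambda>\lambda_c$. This agrees with (16) at $\lambda=1$, and is otherwise a conjecture.
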